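\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\St}{\mathcal S}
\newcommand{\cK}{\mathcal K}
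\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf 1}
\newcommand{\DR}{D_{\mathrm R}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}
\title{Error exponents of quantum state estimation and plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scheme for estimating a finite-dimensional quantum state can be judged by its rate function, the exponent with which it reports a state $\sigma$ when the true state is $\rho$.
In 2006, Keyl found a scheme with an explicit rate function and conjectured that no scheme with a lower semicontinuous rate function does better at any pair of states.
Grootveld, Maloney, Pollack, and Wu recently proved the optimality of Keyl's scheme under unitary covariance and left this conjecture open.
We show that it is false: the optimal rate is the quantum relative entropy, even among schemes with Lipschitz rate functions.

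More generally, we determine which lower semicontinuous functions are pointwise limits of rate functions.
Apart from vanishing on the diagonal, the only constraint is a plurisubharmonicity condition in a purification of the true state.
The same condition describes the uniform limits of the classical relative entropies obtained by measuring many copies.
As applications, we construct single schemes that beat Keyl's on an arbitrarily large fraction of all pairs of states, show that no scheme beats it on average over a circle of rotations, and prove that the relative entropy is never attained at a noncommuting pair of states of full rank.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\St$ be the set of density matrices on $\CC^d$, $d\geq2$, and suppose that we hold $n$ copies of an unknown state $\rho\in\St$.
An estimator for $\rho$ is a positive operator-valued measure $E_n$ on $(\CC^d)^{\ot n}$ with outcomes in~$\St$.
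Following Keyl~\cite{keyl}, we study sequences of estimators whose errors are exponentially rare.
We call $(E_n)$ a \emph{scheme} with \emph{rate function} $I\colon\St\times\St\to[0,\infty]$ if, for every $\rho$, the function $I(\cdot\Vert\rho)$ is lower semicontinuous, vanishes exactly at $\rho$, and satisfies
\begin{align}\label{eq:ldp}
  \inf_{\sigma\in\overline\Omega} I(\sigma\Vert\rho)
  \leq \liminf_{n\to\infty} \frac{-\log\tr E_n(\Omega)\rho^{\ot n}}n
  \leq \limsup_{n\to\infty} \frac{-\log\tr E_n(\Omega)\rho^{\ot n}}n
  \leq \inf_{\sigma\in\Omega^\circ} I(\sigma\Vert\rho)
\end{align}
for all Borel sets $\Omega\subseteq\St$.
A scheme is \emph{regular} if $I$ is jointly lower semicontinuous, and \emph{Lipschitz} if $I$ is finite and jointly Lipschitz continuous.

Every rate function is bounded by the relative entropy $D(\sigma\Vert\rho)=\tr\sigma(\log\sigma-\log\rho)$.
For classical distributions, Sanov's theorem says that the empirical distribution meets this bound at all pairs at once.
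In the quantum case, Keyl constructed a regular and unitarily covariant scheme with the rate function
\begin{align}\label{eq:keyl}
  \DR(\sigma\Vert\rho) = \sum_{k=1}^d \Bigl( s_k\log s_k - (s_k-s_{k+1})\log\Delta_k(\rho) \Bigr)
\end{align}
\cite[Theorem~3.2]{keyl}.
Here we use an orthonormal basis in which $\sigma=\diag(s_1,\dots,s_d)$ with $s_1\geq\dots\geq s_d\geq s_{d+1}:=0$, we write $\Delta_k$ for the leading $k\times k$ minor, and $0\log0:=0$.
The function $\DR$ agrees with $D$ on commuting pairs and is smaller in general.

Keyl made three conjectures about optimal rates~\cite[Section~3.3]{keyl}.
Two of them were proved by Grootveld, Maloney, Pollack, and Wu~\cite{gmpw}: the supremum of $I(\sigma\Vert\rho)$ is $\DR(\sigma\Vert\rho)$ over covariant schemes, and it is $D(\sigma\Vert\rho)$ over all schemes.
The third is the first open problem listed in~\cite{gmpw}.

\begin{conj*}[Keyl]
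Every regular scheme satisfies $I(\sigma\Vert\rho)\leq\DR(\sigma\Vert\rho)$ for all $\sigma,\rho\in\St$.
\end{conj*}

\noindent
We find that regularity costs nothing at all.

\begin{thm}\label{thm:main}
For all $\sigma,\rho\in\St$, the supremum of $I(\sigma\Vert\rho)$ over regular schemes equals $D(\sigma\Vert\rho)$.
In fact, let $\rho\in\St$, let $g\colon\St\to\RR$ be continuous with $g\leq D(\cdot\Vert\rho)$, and let $\eps>0$.
Then there is a Lipschitz scheme such that
\begin{align*}
  I(\sigma\Vert\rho)\geq g(\sigma)-\eps \qquad\text{for all }\sigma\in\St.
\end{align*}
\end{thm}

\noindent
Thus the conjecture fails in every dimension, at every pair where $\DR<D$.
If $\rho$ has full rank, we may take $g=D(\cdot\Vert\rho)$.
Since semicontinuity is not what limits a rate function, one would like to know what does.
Our remaining results answer this question and draw some consequences.

\subsection{Plurisubharmonic functions}
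Give $V=\Mat_d(\CC)$ the Hilbert--Schmidt norm.
A nonzero $A\in V$ is a purification of the state $\rho_A:=AA^\dagger/\norm A^2$.
We say that a function $j\colon\St\to[0,\infty]$ is \emph{plurisuperharmonic} if
\begin{align}\label{eq:u}
  u_j(A) := \log\norm A^2 - j(\rho_A)
\end{align}
is plurisubharmonic on $V\setminus\{0\}$, that is, upper semicontinuous and subharmonic on complex lines.
This condition involves a single copy of the system, and it characterizes rate functions up to closure.

\begin{thm}\label{thm:class}
Let $J\colon\St\times\St\to[0,\infty]$ be lower semicontinuous. The following are equivalent:
\begin{enumerate}
\item $J$ is a pointwise limit of rate functions of schemes.
\item $J$ is a pointwise limit of rate functions of Lipschitz schemes.
\item For every $\sigma\in\St$, the function $J(\sigma\Vert\cdot)$ is plurisuperharmonic and vanishes at $\sigma$.
\end{enumerate}
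If these hold and $J$ is finite and continuous, then for every nonempty open set $O\subseteq\St$ and every $\eps>0$ there is a Lipschitz scheme with $\abs{I(\sigma\Vert\rho)-J(\sigma\Vert\rho)}\leq\eps$ for all $\sigma\notin O$ and all $\rho$.
\end{thm}

\noindent
Condition~(3) treats each estimate $\sigma$ separately.
The rates for reporting a fixed $\sigma$ under different true states constrain each other, but in the limit there is no trade-off between different estimates.
The theorem does not say which functions are exactly rate functions, and the set $O$ cannot be omitted (Example~\ref{exa:uniform}).

\subsection{Measured relative entropies}
The exceptional set disappears if we ask only for a measurement and do not insist on an estimate.
Let $M=(M_x)$ be a measurement on $m$ copies with finitely many outcomes, and write $P_\rho(x)=\tr M_x\rho^{\ot m}$.
We call $M$ \emph{positive} if $P_\rho(x)>0$ for all $\rho$ and $x$, and we then put
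\begin{align*}
  J_M(\sigma\Vert\rho) := \frac1m D(P_\sigma\Vert P_\rho).
\end{align*}
Hiai and Petz~\cite{hiaipetz} showed that measurements recover $D(\sigma\Vert\rho)$ at any one pair as $m\to\infty$.
The following theorem, which is the main step towards Theorem~\ref{thm:class}, describes what a single measurement can do at all pairs.

\begin{thm}\label{thm:measured}
A function $J\colon\St\times\St\to[0,\infty)$ is a uniform limit of functions $J_M$, with $M$ a positive measurement on some number of copies, if and only if $J$ is continuous and, for every $\sigma$, the function $J(\sigma\Vert\cdot)$ is plurisuperharmonic and vanishes at~$\sigma$.
\end{thm}

\subsection{Comparison with Keyl's scheme}
Keyl expected that a scheme which is optimal at one pair would be worse than his own almost everywhere else~\cite[Section~3.3]{keyl}.
It turns out that his scheme can be beaten at most pairs, although not on average.
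Let $\nu$ be the normalized Lebesgue measure on $\St$.
Throughout, $\diff w$ is the normalized arc length on the unit circle.

\begin{thm}\label{thm:keyl}
\leavevmode
\begin{enumerate}
\item For every $\eps>0$ there is a Lipschitz scheme such that $I(\sigma\Vert\rho)>\DR(\sigma\Vert\rho)$ on a set of pairs of $(\nu\ot\nu)$-measure at least $1-\eps$.
\item Let $\sigma,\rho\in\St$, and let $t_w=\diag(w,w^2,\dots,w^d)$ in the basis used in~\eqref{eq:keyl}. Then every scheme satisfies
\begin{align*}
  \int_{\abs w=1} I(\sigma\Vert t_w\rho t_w^\dagger)\diff w \leq \DR(\sigma\Vert\rho).
\end{align*}
\end{enumerate}
\end{thm}

\noindent
Keyl's scheme gives equality in~(2).
Part~(2) assumes neither covariance nor regularity.
It contains the covariant bound of~\cite{gmpw}, and it shows that $\eps$ cannot be zero in~(1) (Corollary~\ref{cor:admissible}).

\subsection{An uncertainty relation}
Keyl also suggested that at each fixed pair some scheme attains the relative entropy~\cite[Section~3.3]{keyl}.
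This is prevented by the following trade-off.

\begin{thm}\label{thm:uncertainty}
Let $\sigma,\rho\in\St$ have full rank. Then every scheme satisfies
\begin{align*}
  I(\sigma\Vert\rho) + \int_\RR \frac{\pi}{2\sinh^2(\pi t)}\, I(\sigma\Vert\rho^{it}\sigma\rho^{-it})\diff t \leq D(\sigma\Vert\rho).
\end{align*}
Consequently, some scheme has $I(\sigma\Vert\rho)=D(\sigma\Vert\rho)$ if and only if $\sigma$ and $\rho$ commute.
\end{thm}

\noindent
In particular, $\DR<D$ at every noncommuting pair of full rank, as was already shown in~\cite{gmpw}.

\subsection{Related work}
The relative entropy bound for classical estimators goes back to Bahadur~\cite{bahadur}.
Kester and Kallenberg~\cite{kk} showed that curved families in general have no estimator that is optimal everywhere.
Hayashi~\cite{hayashi02} studied one-parameter quantum families in the limit of small errors and found estimators that are superefficient at one point.
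Keyl's scheme was extended to moment maps by Botero, Christandl, and Vrana~\cite{bcv} and by Franks and Walter~\cite{fw}.
Rate functions of further covariant schemes are computed in~\cite{gmpw2}.
In hypothesis testing, Hayashi and Fang~\cite{hayashifang} identified $\DR$ as the Stein exponent against an alternative rotated by an unknown element of a torus.
This concerns the worst rotation, whereas Theorem~\ref{thm:keyl}(2) bounds the mean of the exponents.
See~\cite{hayashicheng} for the testing exponents of Keyl's measurement.

The closest earlier work is~\cite{gmpw}.
There, a scheme is tailored to one pair of states by testing blocks of copies and returning a fixed fallback state when a threshold check fails.
We borrow the blocks and the fallback state, and the measurement in the proof of Theorem~\ref{thm:main} is Hayashi's~\cite{hayashi01}.
Our contribution to that proof is a post-processing that yields a Lipschitz rate function and controls all pairs at once.

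Theorem~\ref{thm:measured} uses different tools.
These are the approximation of plurisubharmonic functions by homogeneous polynomials~\cite{hormander,siciak}, Carleman's formula~\cite{aizenberg}, and averaging over purifications as in~\cite{cwz}.
Polynomial hulls also appear in a recent classification of additive R\'enyi divergences~\cite{additive}, whose results we do not use.
For Theorem~\ref{thm:keyl} we use the evaluation of $\DR$ by a Cholesky factor from~\cite[Section~5.3]{fw}.
The interpolation on a strip in Theorem~\ref{thm:uncertainty} is in the spirit of~\cite{sbt}.

\subsection{Organization of the paper}
Section~\ref{sec:basic} establishes the constraints that every rate function obeys.
Section~\ref{sec:proof} turns measurements into Lipschitz schemes and proves Theorem~\ref{thm:main}.
In Section~\ref{sec:general} we build a measurement from an arbitrary plurisuperharmonic function and deduce Theorems~\ref{thm:class} and~\ref{thm:measured}.
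Section~\ref{sec:applications} contains the proofs of Theorems~\ref{thm:keyl} and~\ref{thm:uncertainty} and an example.

\section{Rate functions and basic properties}\label{sec:basic}
We first fix some notation.
Distances in $\St$ are measured in the trace norm $\norm\cdot_1$, and $\norm\cdot_\infty$ is the operator norm.
The Hilbert--Schmidt inner product is $\braket{A,B}=\tr A^\dagger B$, with norm $\norm\cdot$, and $V_1$ is the unit sphere of~$V$.
Two elements of $V_1$ purify the same state if and only if they differ by right multiplication with a unitary.
We use the formula for $D(\sigma\Vert\tau)$ also when $\tau\geq0$ is not normalized, so that $D(\sigma\Vert t\tau)=D(\sigma\Vert\tau)-\log t$.
The Shannon entropy is denoted by $H$.

Fix a scheme and a state $\sigma$, and let $B_\delta$ be the open ball of radius $\delta$ around $\sigma$. Put
\begin{align*}
  p_{n,\delta}(\rho) := \tr E_n(B_\delta)\rho^{\ot n},
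  \qquad
  I_\delta(\rho) := \liminf_{n\to\infty} -\frac1n\log p_{n,\delta}(\rho).
\end{align*}
The next lemma is standard; its last assertion is~\cite[Theorem~3.3]{keyl}.

\begin{lem}\label{lem:local}
As $\delta\downarrow0$, $I_\delta(\rho)$ increases to $I(\sigma\Vert\rho)$.
In particular, $I(\sigma\Vert\cdot)$ is a Borel function.
Moreover, $I(\sigma\Vert\rho)\leq D(\sigma\Vert\rho)$.
\end{lem}
\begin{proof}
By~\eqref{eq:ldp}, $I_\delta(\rho)$ lies between the infimum of $I(\cdot\Vert\rho)$ over $\overline{B_\delta}$ and $I(\sigma\Vert\rho)$.
The first claim now follows from lower semicontinuity.
The function $I(\cdot\Vert\sigma)$ has a positive minimum on the compact set $\St\setminus B_\delta$, so $p_{n,\delta}(\sigma)\to1$.
Monotonicity of the relative entropy under the binary measurement defined by $E_n(B_\delta)$ gives
$nD(\sigma\Vert\rho)\geq-\log2-p_{n,\delta}(\sigma)\log p_{n,\delta}(\rho)$.
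Hence $I_\delta(\rho)\leq D(\sigma\Vert\rho)$.
\end{proof}

A probability is the squared norm of a holomorphic function of the purification.
All our upper bounds come from this observation.

\begin{lem}\label{lem:disc}
Let $A$ be a bounded holomorphic map from the unit disc to $V$ with $A(0)\neq0$.
Then its boundary values satisfy
\begin{align}\label{eq:disc}
  \int I(\sigma\Vert\rho_{A(w)})\diff w
  \leq I(\sigma\Vert\rho_{A(0)}) + \int\log\frac{\norm{A(w)}^2}{\norm{A(0)}^2}\diff w.
\end{align}
If $\norm{A(w)}=1$ for almost every $w$ on the circle, then
\begin{align}\label{eq:disc D}
  \int I\bigl(\sigma\Vert A(w)A(w)^\dagger\bigr)\diff w \leq D\bigl(\sigma\Vert A(0)A(0)^\dagger\bigr).
\end{align}
\end{lem}
\begin{proof}
A bounded holomorphic map $F$ from the disc to a finite-dimensional Hilbert space has boundary values almost everywhere and obeys Jensen's inequality $\log\norm{F(0)}\leq\int\log\norm{F(w)}\diff w$.
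In particular, $\log\norm{A(w)}$ is integrable.
Take $F=E_n(B_\delta)^{1/2}A^{\ot n}$, for which $\norm F^2=\norm A^{2n}p_{n,\delta}(\rho_A)$. We obtain
\begin{align*}
  \int -\frac1n\log p_{n,\delta}(\rho_{A(w)})\diff w
  \leq -\frac1n\log p_{n,\delta}(\rho_{A(0)}) + \int\log\frac{\norm{A(w)}^2}{\norm{A(0)}^2}\diff w.
\end{align*}
The integrand on the left is nonnegative.
Fatou's lemma as $n\to\infty$, followed by monotone convergence as $\delta\downarrow0$, gives~\eqref{eq:disc}.
For~\eqref{eq:disc D}, bound the first term on the right by Lemma~\ref{lem:local}.
\end{proof}

Inequality~\eqref{eq:disc} is the sub-mean value property of $u_j$ for $j=I(\sigma\Vert\cdot)$.
So the rate function of a regular scheme is plurisuperharmonic in its second argument.
The same is true for measurements.

\begin{lem}\label{lem:JM}
Let $M$ be a positive measurement.
Then $J_M$ is continuous, and $J_M(\sigma\Vert\cdot)$ is plurisuperharmonic and vanishes at $\sigma$.
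\end{lem}
\begin{proof}
Only plurisuperharmonicity needs an argument. For $j=J_M(\sigma\Vert\cdot)$ we have
\begin{align*}
  m\,u_j(A) = H(P_\sigma)+\sum_x P_\sigma(x)\log\norm{M_x^{1/2}A^{\ot m}}^2,
\end{align*}
and each logarithm is plurisubharmonic in $A$.
\end{proof}

\section{Proof of the relative entropy formula}\label{sec:proof}
The following proposition converts any positive measurement into a scheme.
We measure blocks of copies and report a state that fits the empirical distribution, or else a state near a fallback $\sigma_*$.
Drawing the report from a Gibbs distribution avoids thresholds and makes the rate function Lipschitz.

\begin{prp}\label{prp:scheme}
Let $M$ be a positive measurement, $\sigma_*\in\St$, and $\eps>0$.
For every sufficiently large $\Lambda$ there is a Lipschitz scheme such that, for all $\sigma,\rho\in\St$,
\begin{align}\label{eq:scheme}
  \abs[\Big]{I(\sigma\Vert\rho) - \min\bigl\{J_M(\sigma\Vert\rho),\ \Lambda\norm{\sigma-\sigma_*}_1\bigr\}} \leq \eps.
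\end{align}
\end{prp}
\begin{proof}
Let $M^0$ be a positive measurement on one copy whose outcome distribution determines the state.
If $M$ acts on $m$ copies, then $M^{\ot k}\ot M^0$ is positive and has normalized relative entropy $(kmJ_M+J_{M^0})/(km+1)$.
This tends to $J_M$ uniformly as $k\to\infty$.
We may therefore assume that $\rho\mapsto P_\rho$ is injective.

By compactness, $c_0:=\min_{\rho,x}P_\rho(x)>0$.
Take any $\Lambda>\log(1/c_0)$.
For a probability distribution $Q$ on the outcomes, define
\begin{align*}
  \tilde c(Q,\sigma) := \min\bigl\{\Lambda\norm{Q-P_\sigma}_1,\ \eps+\Lambda\norm{\sigma-\sigma_*}_1\bigr\},
  \qquad
  c(Q,\sigma) := \tilde c(Q,\sigma)-\min_{\tau\in\St}\tilde c(Q,\tau).
\end{align*}
Since $\tilde c(Q,\sigma_*)\leq\eps$, we have
\begin{align}\label{eq:c}
  \tilde c-\eps\leq c\leq\tilde c.
\end{align}
The function $c$ is continuous.
It is $m\Lambda$-Lipschitz in $\sigma$ because $\norm{P_\sigma-P_\tau}_1\leq m\norm{\sigma-\tau}_1$.

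Given $n\geq m$ copies, apply $M$ to $k=\lfloor n/m\rfloor$ disjoint blocks and let $Q$ be the empirical distribution of the outcomes.
Report a random state $\sigma$ with density $e^{-nc(Q,\sigma)}/Z_n(Q)$ with respect to $\nu$, where $Z_n(Q)$ normalizes.
This defines $E_n$; for $n<m$ we choose $E_n$ arbitrarily.

We now compute the rate.
The ball of radius $1/n$ around a zero of $c(Q,\cdot)$ contains a copy of $\St$ scaled by $1/(2n)$, since $\St$ is convex and has diameter $2$. Hence
\begin{align*}
  e^{-m\Lambda}(2n)^{-(d^2-1)}\leq Z_n(Q)\leq1.
\end{align*}
By the method of types~\cite[Section~2.1]{dz}, $Q$ takes polynomially many values, each with probability $e^{-kD(Q\Vert P_\rho)+O(\log n)}$, and these values become dense in the simplex.
The function $D(Q\Vert P_\rho)$ is bounded and uniformly continuous in $(Q,\rho)$.
It follows that the density $\pi_n(\sigma\vert\rho)$ of the report satisfies
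\begin{align*}
  -\frac1n\log\pi_n(\sigma\vert\rho) \longrightarrow
  I(\sigma\Vert\rho) := \min_Q\Bigl(\frac1mD(Q\Vert P_\rho)+c(Q,\sigma)\Bigr)
\end{align*}
uniformly in $\sigma$ and $\rho$, where the minimum is over the whole simplex.
The expression being minimized is Lipschitz in $(\sigma,\rho)$ uniformly in $Q$, because $P_\rho\geq c_0$.
So $I$ is Lipschitz.
As $\nu$ has full support, the uniform convergence implies~\eqref{eq:ldp}.

Next, $I(\sigma\Vert\rho)=0$ if and only if $c(P_\rho,\sigma)=0$.
The minimum of $\tilde c(P_\rho,\cdot)$ is zero, so this happens if and only if $P_\sigma=P_\rho$, that is, $\sigma=\rho$.
Thus $(E_n)$ is a Lipschitz scheme.

It remains to verify~\eqref{eq:scheme}. For every $Q$,
\begin{align*}
  D(Q\Vert P_\rho)-D(P_\sigma\Vert P_\rho)
  = D(Q\Vert P_\sigma)+\sum_x\bigl(Q(x)-P_\sigma(x)\bigr)\log\frac{P_\sigma(x)}{P_\rho(x)}
  \geq -\Lambda\norm{Q-P_\sigma}_1.
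\end{align*}
Therefore $\frac1mD(Q\Vert P_\rho)+\Lambda\norm{Q-P_\sigma}_1$ is minimized at $Q=P_\sigma$, and
\begin{align*}
  \min_Q\Bigl(\frac1mD(Q\Vert P_\rho)+\tilde c(Q,\sigma)\Bigr)
  = \min\bigl\{J_M(\sigma\Vert\rho),\ \eps+\Lambda\norm{\sigma-\sigma_*}_1\bigr\}.
\end{align*}
Together with~\eqref{eq:c}, this gives~\eqref{eq:scheme}.
\end{proof}

From here on we use Schur--Weyl duality in the form
\begin{align*}
  (\CC^d)^{\ot m}=\bigoplus_\lambda\CC^{d_\lambda}\ot\CC^{n_\lambda},
  \qquad
  A^{\ot m}=\bigoplus_\lambda\pi_\lambda(A)\ot\id,
\end{align*}
where the $\pi_\lambda$ restrict to inequivalent irreducible representations of $\U(d)$.
The space $\Sym^m(V)$ consists of the permutation-invariant operators, which are those of the form $\bigoplus_\lambda F_\lambda\ot\id$.
Its dimension is
\begin{align*}
  N_m := \sum_\lambda d_\lambda^2 \leq (m+1)^{d^2}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
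The functions $D(\cdot\Vert\rho+\eta\id)$ are continuous and increase to $D(\cdot\Vert\rho)$ as $\eta\downarrow0$.
So the first assertion follows from the second one and Lemma~\ref{lem:local}.
For the second, compactness provides $\eta>0$ such that $\tau:=\rho+\eta\id$ satisfies $D(\cdot\Vert\tau)>g-\eps$.

We use the measurement of~\cite{hayashi01}.
Decompose $(\CC^d)^{\ot m}$ into orthogonal irreducible subspaces for $\U(d)$, and choose in each of them an orthonormal basis of eigenvectors of $\tau^{\ot m}$.
Call the resulting basis $(e_x)$ and the eigenvalues $t(x)>0$.
Put $p_\sigma(x)=\braket{e_x,\sigma^{\ot m}e_x}$.
The state $\sigma^{\ot m}$ is block diagonal, so its entropy is at least the entropy of the weights of the blocks.
Each block has dimension at most $N_m$, so $H(p_\sigma)\leq-m\tr\sigma\log\sigma+\log N_m$.
Also, $\sum_xp_\sigma(x)\log t(x)=m\tr\sigma\log\tau$.
For large $m$ and all $\sigma$ we conclude that
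\begin{align}\label{eq:hayashi}
  \frac1m\sum_xp_\sigma(x)\log\frac{p_\sigma(x)}{t(x)} \geq D(\sigma\Vert\tau)-\frac{\log N_m}m \geq g(\sigma)-2\eps.
\end{align}
For $0<\theta<1$, the measurement $M_x=(1-\theta)e_xe_x^\dagger+\theta d^{-m}\id$ is positive.
Since $\rho^{\ot m}\leq\tau^{\ot m}$, we have $P_\rho(x)\leq(1-\theta)t(x)+\theta d^{-m}$.
As $\theta\to0$, this bound tends to $t(x)>0$, and $P_\sigma\to p_\sigma$ uniformly in $\sigma$.
So~\eqref{eq:hayashi} gives $J_M(\cdot\Vert\rho)\geq g-3\eps$ for small $\theta$.

Now apply Proposition~\ref{prp:scheme} with $\sigma_*=\rho$.
Because $g$ is continuous and $g(\rho)\leq0$, we have $\Lambda\norm{\sigma-\rho}_1\geq g(\sigma)-\eps$ for all $\sigma$ once $\Lambda$ is large.
Hence $I(\cdot\Vert\rho)\geq g-4\eps$, which suffices as $\eps$ was arbitrary.
\end{proof}

\section{Generalization to arbitrary plurisuperharmonic functions}\label{sec:general}
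In this section we pass from a plurisuperharmonic function to homogeneous polynomials, from polynomials to tests, and from tests to a measurement.
Until the proof of Theorem~\ref{thm:measured}, $j\colon\St\to[0,\infty)$ is a continuous plurisuperharmonic function.

We need one result from several complex variables~\cite[Theorem~4.3.4]{hormander}: the polynomial hull of a compact set $X\subseteq\CC^N$ equals its plurisubharmonic hull.
In other words, if $u$ is plurisubharmonic on $\CC^N$ and $u(B)>\sup_Xu$, then there is a polynomial $p$ with $\abs{p(B)}>\sup_X\abs p$.
The following consequence is a form of Siciak's theorem on homogeneous extremal functions~\cite{siciak}.

\begin{lem}\label{lem:poly}
For every $A_0\in V_1$ and $\eta>0$ there is a homogeneous polynomial $f$ on $V$, of some degree $m\geq1$, such that
\begin{align}\label{eq:poly}
  \abs{f(A)}^2\leq e^{-mj(\rho_A)}\quad\text{for all }A\in V_1,
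  \qquad
  \abs{f(A_0)}^2> e^{-m(j(\rho_{A_0})+\eta)}.
\end{align}
\end{lem}
\begin{proof}
With $u_j(0):=-\infty$, the function $u_j$ is plurisubharmonic on all of $V$.
The set $X=\{u_j\leq0\}$ is compact and invariant under multiplication by phases.
The point $B=e^{(j(\rho_{A_0})+\eta)/2}A_0$ has $u_j(B)=\eta>0$.
So there is a polynomial $p$ with $\abs{p(B)}>1\geq\sup_X\abs p$.
Averaging over phases shows that the homogeneous components of $p^k$ are bounded by $1$ on $X$.
Their number grows linearly in $k$, while $\abs{p(B)}^k$ grows exponentially.
For large $k$, one of them therefore satisfies $\abs{f(B)}>1$, and it cannot be constant.
Since $e^{j(\rho_A)/2}A\in X$ for $A\in V_1$, both inequalities follow by homogeneity.
\end{proof}

Note that~\eqref{eq:poly} persists when $f$ is replaced by a power.
Next we associate an operator with a polynomial.
Every homogeneous polynomial $f$ of degree $m$ can be written as $f(A)=\braket{F,A^{\ot m}}$ for a unique $F=\bigoplus_\lambda F_\lambda\ot\id\in\Sym^m(V)$. We define
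\begin{align*}
  K_f := \bigoplus_\lambda\frac{n_\lambda}{d_\lambda}F_\lambda F_\lambda^\dagger\ot\id \geq0.
\end{align*}

\begin{lem}\label{lem:operator}
With $\diff U$ the Haar probability measure on $\U(d)$, the following hold:
\begin{enumerate}
\item $\tr K_f(AA^\dagger)^{\ot m}=\int\abs{f(AU)}^2\diff U\geq\abs{f(A)}^2/N_m$ for all $A\in V$.
\item $\norm{K_f}_\infty\leq\norm F^2\leq N_m\max_{V_1}\abs f^2$.
\item If $\Pi$ is the spectral projection of $K_f$ for $[0,\theta)$, then $\norm{\Pi F}^2\leq\theta N_m$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $X_\lambda=F_\lambda^\dagger\pi_\lambda(A)$, so that $f(AU)=\sum_\lambda n_\lambda\tr X_\lambda\pi_\lambda(U)$.
By Schur orthogonality,
\begin{align*}
  \int\abs{f(AU)}^2\diff U=\sum_\lambda\frac{n_\lambda^2}{d_\lambda}\norm{X_\lambda}^2=\tr K_f(AA^\dagger)^{\ot m}.
\end{align*}
Moreover, $\abs{f(A)}\leq\sum_\lambda n_\lambda\sqrt{d_\lambda}\norm{X_\lambda}$.
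The Cauchy--Schwarz inequality and $\sum_\lambda d_\lambda^2=N_m$ complete the proof of~(1).

Let $K_\lambda=\frac{n_\lambda}{d_\lambda}F_\lambda F_\lambda^\dagger$.
Then $\norm F^2=\sum_\lambda d_\lambda\tr K_\lambda\geq\norm{K_f}_\infty$.
The symmetric subspace is irreducible under the unitary group of $V$, so the mean of $\abs f^2$ over $V_1$ is $\norm F^2/N_m$.
This proves~(2).
Finally, $\Pi=\bigoplus_\lambda\Pi_\lambda\ot\id$, and
$\norm{\Pi F}^2=\sum_\lambda d_\lambda\tr\Pi_\lambda K_\lambda\leq\theta\sum_\lambda d_\lambda^2$.
\end{proof}

It follows that $j$ is approximately the exponent of a single event.

\begin{lem}\label{lem:event}
Let $\eps>0$.
For all sufficiently large multiples $m$ of some positive integer, there is an operator $0\leq K\leq\id$ on $m$ copies with
\begin{align*}
  e^{-m(j(\rho)+\eps)}\leq\tr K\rho^{\ot m}\leq e^{-mj(\rho)}\qquad\text{for all }\rho\in\St.
\end{align*}
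\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:poly} with $\eta=\eps/2$ at every point of $V_1$.
The strict inequality in~\eqref{eq:poly} holds in a neighborhood of that point, so finitely many polynomials suffice to cover $V_1$.
After taking powers, they are $f_1,\dots,f_s$ of a common degree $m$, which may be any common multiple of the original degrees.
Put $K=(sN_m)^{-1}\sum_aK_{f_a}$.
By Lemma~\ref{lem:operator}, $K\leq\id$, the upper bound holds, and
$\tr K\rho^{\ot m}\geq s^{-1}N_m^{-2}e^{-m(j(\rho)+\eps/2)}$.
This gives the lower bound for large $m$.
\end{proof}

If $j(\sigma)=0$, this event may still have exponentially small probability under $\sigma$, whereas we need it to be typical.
The idea is to recover a tensor power of $\sqrt\sigma$ from small rotations of $f$ by Carleman's formula, which reconstructs a holomorphic function from its values on a short arc.

\begin{lem}\label{lem:test}
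Suppose that $j(\sigma)=0$, and let $\eps>0$.
For arbitrarily large $m$ there is an operator $0\leq T\leq\id$ on $m$ copies such that
\begin{align*}
  \tr T\sigma^{\ot m}>1-\eps,
  \qquad
  \tr T\rho^{\ot m}\leq e^{-m(j(\rho)-\eps)}\quad\text{for all }\rho\in\St.
\end{align*}
\end{lem}
\begin{proof}
Let $A_0=\sqrt\sigma\in V_1$, and for $w\in\CC$ define $R_wA=wA+(1-w)\braket{A_0,A}A_0$.
For $\abs w=1$ this is a unitary operator on $V$, and $R_1$ is the identity.
By uniform continuity, there is an open arc $\Gamma\ni1$ of the unit circle such that
\begin{align}\label{eq:arc}
  j(\rho_{R_wA})\geq j(\rho_A)-\eps/4\qquad\text{for all }w\in\Gamma,\ A\in V_1.
\end{align}
Choose $0<r<1$ so close to $1$ that the Poisson kernel $\re\frac{1+rw}{1-rw}$ is at most $1/2$ on the complementary arc $\Gamma^c$.
The function $\psi(w)=\frac{1+rw}{1-rw}-1$ is holomorphic near the closed disc and vanishes at $0$.
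It satisfies $\re\psi\leq2/(1-r)$ on $\Gamma$ and $\re\psi\leq-1/2$ on $\Gamma^c$.
Put $b=\eps(1-r)/16$.

By Lemma~\ref{lem:poly} with $\eta=b/2$, there are polynomials $f$ of arbitrarily large degree $m$ that satisfy the upper bound in~\eqref{eq:poly} and $\abs{f(A_0)}^2\geq e^{-mb/2}$.
Since $f(R_0A)=f(A_0)\braket{A_0,A}^m$, the mean value property gives
\begin{align*}
  \braket{A_0,A}^m = \frac1{f(A_0)}\int e^{mb\psi(w)}f(R_wA)\diff w = g(A)+h(A),
\end{align*}
where $g$ and $h$ are the contributions of $\Gamma$ and $\Gamma^c$.
Both are homogeneous polynomials of degree~$m$.
For $A\in V_1$, using~\eqref{eq:arc} for $g$ and $j\geq0$ for $h$, we find
\begin{align*}
  \abs{g(A)}^2 &\leq e^{mb/2}\,e^{m\eps/4}\,e^{-m(j(\rho_A)-\eps/4)}\leq e^{-m(j(\rho_A)-3\eps/4)},\\
  \abs{h(A)}^2 &\leq e^{mb/2}\,e^{-mb}=e^{-mb/2}.
\end{align*}

Let $T$ be the spectral projection of $K_g$ for $[\theta,\infty)$, where $\theta=e^{-m\eps/4}$.
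Then $T\leq K_g/\theta$, and Lemma~\ref{lem:operator}(1) gives the claimed bound on $\tr T\rho^{\ot m}$.
If $F_g,F_h\in\Sym^m(V)$ represent $g$ and $h$, then $A_0^{\ot m}=F_g+F_h$.
By parts~(2) and~(3) of the same lemma,
\begin{align*}
  \bigl(\tr(\id-T)\sigma^{\ot m}\bigr)^{1/2}
  = \norm{(\id-T)A_0^{\ot m}}
  \leq \norm{(\id-T)F_g}+\norm{F_h}
  \leq \sqrt{N_m}\bigl(e^{-m\eps/8}+e^{-mb/4}\bigr).
\end{align*}
The right-hand side tends to zero as $m\to\infty$.
\end{proof}

We can now assemble one measurement that serves all $\sigma$.
A small share of the copies locates the state roughly, and the outcome decides which test is run on the others.

\begin{proof}[Proof of Theorem~\ref{thm:measured}]
The conditions are necessary by Lemma~\ref{lem:JM}, since they are preserved under uniform limits.
Conversely, suppose that $J$ satisfies them.
Let $C=\max J$ and $0<\eps<1/4$.
The constants in $O(\eps)$ below depend only on $C$.

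For each $\tau\in\St$, apply Lemma~\ref{lem:test} to $J(\tau\Vert\cdot)$ to get a test $T_\tau$ on $m_\tau\geq1/\eps$ copies.
The states $\sigma$ with
\begin{align*}
  \tr T_\tau\sigma^{\ot m_\tau}>1-\eps
  \qquad\text{and}\qquad
  \max_\rho\,\abs{J(\sigma\Vert\rho)-J(\tau\Vert\rho)}<\eps
\end{align*}
form an open neighborhood of $\tau$.
Choose $\tau_1,\dots,\tau_r$ whose neighborhoods $O_1,\dots,O_r$ cover $\St$, and write $T_i$ and $m_i$ for their tests and numbers of copies.

There is a measurement $(G_i)_{i=1}^r$ on some number $l$ of copies such that
\begin{align}\label{eq:coarse}
  \sum_{i\,:\,\sigma\in O_i}\tr G_i\sigma^{\ot l}\geq1-\eps\qquad\text{for all }\sigma\in\St.
\end{align}
Indeed, let $\delta>0$ be such that every ball of radius $\delta$ lies in some $O_i$.
Apply the measurement $M^0$ from Section~\ref{sec:proof} to each copy, and pick a state whose outcome distribution is closest to the empirical one.
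For large $l$, Chebyshev's inequality shows that this state is within $\delta$ of $\sigma$ with probability at least $1-\eps$, uniformly in $\sigma$.
Report an $i$ such that $O_i$ contains the $\delta$-ball around it.

Let $m$ be a large common multiple of the $m_i$.
Define a test $\hat T_i$ on $m$ copies by running $T_i$ on $m/m_i$ blocks and accepting if at least a fraction $1-2\eps$ of them accept.
By Hoeffding's inequality, $\tr\hat T_i\sigma^{\ot m}\geq1-\eps$ for all $\sigma\in O_i$ once $m$ is large.
For arbitrary $\rho$, a union bound over the set of accepting blocks gives
\begin{align*}
  \tr\hat T_i\rho^{\ot m}
  \leq 2^{m/m_i}\bigl(\tr T_i\rho^{\ot m_i}\bigr)^{(1-2\eps)m/m_i}
  \leq e^{-m(J(\tau_i\Vert\rho)-(2+2C)\eps)}.
\end{align*}
We also take $m$ large and divisible enough that Lemma~\ref{lem:event} provides operators $K_i$ on $m$ copies for the functions $J(\tau_i\Vert\cdot)$.
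On $l+m$ copies, define
\begin{align*}
  M_i = (1-\eps)\,G_i\ot\hat T_i+\frac\eps{2r}\,\id\ot K_i\quad(1\leq i\leq r),
  \qquad
  M_0=\id-\sum_{i=1}^rM_i\geq\frac\eps2\id.
\end{align*}
This is a positive measurement, and for $i\geq1$ we have
\begin{align*}
  \frac\eps{2r}e^{-m(J(\tau_i\Vert\rho)+\eps)}\leq P_\rho(i)\leq e^{-m(J(\tau_i\Vert\rho)-(2+2C)\eps)}.
\end{align*}
Put $L_\rho(i)=-\frac1m\log P_\rho(i)$.
For large $m$, it follows that $0\leq L_\rho(i)\leq C+2\eps$ for all $0\leq i\leq r$, and that $L_\rho(i)=J(\sigma\Vert\rho)+O(\eps)$ whenever $i\geq1$ and $\sigma\in O_i$.
By~\eqref{eq:coarse}, the latter outcomes have total probability at least $(1-\eps)^3$ under $P_\sigma$.
Therefore
\begin{align*}
  \frac1mD(P_\sigma\Vert P_\rho) = \sum_{i=0}^rP_\sigma(i)L_\rho(i)-\frac{H(P_\sigma)}m
  = J(\sigma\Vert\rho)+O(\eps)-\frac{H(P_\sigma)}m.
\end{align*}
Here $H(P_\sigma)\leq\log(r+1)$, and neither $r$ nor $l$ depends on $m$.
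So $J_M=J+O(\eps)$ uniformly for large $m$.
\end{proof}

To treat semicontinuous functions, we regularize with the unitary group $\U(V)$ of the purifying space.

\begin{lem}\label{lem:regularize}
Let $J\colon\St\times\St\to[0,\infty]$ be lower semicontinuous and satisfy condition~(3) of Theorem~\ref{thm:class}.
Then $J$ is the increasing limit of finite, nonnegative, continuous functions that satisfy the same condition.
\end{lem}
\begin{proof}
For $A\in V_1$ and $k\geq1$, put
\begin{align*}
  J_k(\sigma\Vert\rho_A) := \min_{\tau\in\St,\ W\in\U(V)}
  \Bigl(J(\tau\Vert\rho_{WA})+k\norm{\sigma-\tau}_1+k\norm{W-\id}_\infty\Bigr).
\end{align*}
This depends only on $\rho_A$: replacing $A$ by $AU$ amounts to conjugating $W$ by right multiplication with $U$, which preserves $\norm{W-\id}_\infty$.
It is finite, as we may take $\tau=\sigma$ and $WA=\sqrt\sigma$.
It is $k$-Lipschitz in $\sigma$, and it changes by at most $k\norm{W_0-\id}_\infty$ when $A$ is replaced by $W_0A$ with $W_0\in\U(V)$.
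Hence $J_k$ is continuous.
Clearly $0\leq J_k\leq J_{k+1}\leq J$, so $J_k$ vanishes on the diagonal.

If $J_k(\sigma\Vert\rho_A)$ stays bounded as $k\to\infty$, then the minimizers tend to $(\sigma,\id)$, and lower semicontinuity shows that the limit is $J(\sigma\Vert\rho_A)$.
Otherwise the limit and $J(\sigma\Vert\rho_A)$ are both infinite.
Finally, $u_{J_k(\sigma\Vert\cdot)}$ is continuous, and it is a supremum of the plurisubharmonic functions $A\mapsto u_{J(\tau\Vert\cdot)}(WA)$ shifted by constants.
It is therefore plurisubharmonic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Clearly (2) implies~(1).
If (1) holds, then $J$ vanishes on the diagonal, and~\eqref{eq:disc} passes to $J$ by Fatou's lemma.
Applied to small affine discs, this is the sub-mean value inequality for the upper semicontinuous function $u_{J(\sigma\Vert\cdot)}$.
So (1) implies~(3).

Next we prove the last assertion.
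Theorem~\ref{thm:measured} gives $M$ with $\abs{J_M-J}\leq\eps/2$.
Pick $\sigma_*\in O$, and take $\Lambda$ so large that $\Lambda\norm{\sigma-\sigma_*}_1\geq\max J_M$ for all $\sigma\notin O$.
Proposition~\ref{prp:scheme} with accuracy $\eps/2$ yields the required scheme.

Now assume~(3), and let $J_k$ be as in Lemma~\ref{lem:regularize}.
Choose pairwise disjoint nonempty open sets $O_k\subseteq\St$.
By what we have just shown, there are Lipschitz schemes with $\abs{I_k(\sigma\Vert\rho)-J_k(\sigma\Vert\rho)}\leq1/k$ for $\sigma\notin O_k$.
Each $\sigma$ lies in at most one $O_k$, so $I_k\to J$ pointwise.
This proves~(2).
\end{proof}

\section{Applications and examples}\label{sec:applications}
By Theorem~\ref{thm:class}, a question about achievable rates becomes a question about plurisubharmonic functions.
We obtain upper bounds by exhibiting a holomorphic disc, and lower bounds by exhibiting a function.

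\subsection{Keyl's scheme on average}
Fix $\sigma$ and work in the basis of~\eqref{eq:keyl}.
Write $\rho=cc^\dagger$ with $c$ lower triangular, so that $\Delta_k(\rho)=\prod_{i\leq k}\abs{c_{ii}}^2$.
If $\DR(\sigma\Vert\rho)$ is finite, then $c_{ii}\neq0$ whenever $s_i>0$.
Summation by parts, as in~\cite[Section~5.3]{fw}, then gives
\begin{align}\label{eq:cholesky}
  \DR(\sigma\Vert\rho) = D\bigl(\sigma\Vert\diag(\abs{c_{11}}^2,\dots,\abs{c_{dd}}^2)\bigr).
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:keyl}(2)]
We may assume that $\DR(\sigma\Vert\rho)<\infty$.
Since $c$ is lower triangular, the matrix $A(w)=(w^{i-j}c_{ij})_{i,j}$ is a polynomial in $w$, and $A(0)=\diag(c_{11},\dots,c_{dd})\neq0$.
On the unit circle, $A(w)=t_wct_w^\dagger$, so $A(w)A(w)^\dagger=t_w\rho t_w^\dagger$.
The claim is now~\eqref{eq:disc D} combined with~\eqref{eq:cholesky}.
\end{proof}

\begin{cor}\label{cor:admissible}
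Let $I$ be the rate function of a scheme.
\begin{enumerate}
\item If $I$ is invariant under simultaneous unitary conjugation of its arguments, then $I\leq\DR$.
\item For every $\sigma$, the set of $\rho$ with $I(\sigma\Vert\rho)\leq\DR(\sigma\Vert\rho)$ has positive $\nu$-measure.
\item If the scheme is regular and $I\geq\DR$ everywhere, then $I=\DR$.
\end{enumerate}
\end{cor}
\begin{proof}
Conjugation by $t_w$ preserves $\sigma$, the function $\DR(\sigma\Vert\cdot)$, and the measure $\nu$.
In~(1), the integrand in Theorem~\ref{thm:keyl}(2) is therefore constant.
For~(2), that theorem shows that for each $\rho$ the inequality holds at $t_w\rho t_w^\dagger$ for a set of $w$ of positive measure; now apply Fubini's theorem.
In~(3), we may assume that $\DR(\sigma\Vert\rho)<\infty$.
The integrand then equals $\DR(\sigma\Vert\rho)$ for almost every $w$.
Letting $w\to1$ along such points, lower semicontinuity gives $I(\sigma\Vert\rho)\leq\DR(\sigma\Vert\rho)$.
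\end{proof}

\subsection{Beating Keyl's scheme at most pairs}
The harmonic functions on a disc have mean equal to their value at the center, and yet one that vanishes there can be negative on most of the disc.
We perturb $\DR$ by such a function.

\begin{lem}\label{lem:beat}
Let $\sigma$ have eigenvalues $s_1>\dots>s_d>0$, and work in its eigenbasis.
Let $\cK$ be a nonempty compact set of states of full rank with $\rho_{21}\notin[0,\infty)$.
Then there is a continuous plurisuperharmonic function $j\colon\St\to[0,\infty)$ such that $j(\sigma)=0$ and $j>\DR(\sigma\Vert\cdot)$ on $\cK$.
\end{lem}
\begin{proof}
Put $a_k=s_k-s_{k+1}>0$, and consider the plurisubharmonic function
\begin{align*}
  \Phi(B) := H(s)+\sum_{k=1}^da_k\log\abs{\Delta_k(B)}^2
\end{align*}
on $V$. Since $\sum_kka_k=1$, it satisfies $\Phi(tB)=\Phi(B)+\log\abs t^2$.
Let $B\in V_1$ with $\Phi(B)>-\infty$.
Then $B$ is invertible, $z(B):=B_{21}/B_{11}$ is defined, and with $\rho=BB^\dagger$ we have
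\begin{align}\label{eq:gap}
  -\Phi(B) = \DR(\sigma\Vert\rho)+\gamma(B),
  \qquad
  \gamma(B):=\sum_{k=1}^da_k\log\frac{\Delta_k(\rho)}{\abs{\Delta_k(B)}^2}.
\end{align}
By the Cauchy--Binet formula, every term of $\gamma(B)$ is nonnegative, and $\gamma(B)=0$ only if $B$ is lower triangular.
In that case $z(B)=\rho_{21}/\rho_{11}$.

We first show that $-\Phi$ dominates $\abs z^2$.
By~\eqref{eq:cholesky} and the log-sum inequality,
\begin{align*}
  \DR(\sigma\Vert\rho)\geq-\log\sum_i\abs{c_{ii}}^2\geq1-\sum_i\abs{c_{ii}}^2\geq\abs{c_{21}}^2\geq\abs{\rho_{21}}^2.
\end{align*}
Put $y=(\sum_{i\geq2}\abs{B_{1i}}^2)^{1/2}$.
The first term of $\gamma(B)$ is at least $a_1(1-\abs{B_{11}}^2/\rho_{11})\geq a_1y^2$.
Also, $\abs{B_{21}B_{11}}\leq\abs{\rho_{21}}+y$ by the Cauchy--Schwarz inequality.
Since $a_1\leq1$, we obtain
\begin{align}\label{eq:quadratic}
  -\Phi(B)\geq\frac{a_1}2\abs{B_{11}}^4\abs{z(B)}^2.
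\end{align}

The values of $\rho_{21}/\rho_{11}$ on $\cK$ form a compact subset of the simply connected domain $\CC\setminus[0,\infty)$.
By Runge's theorem, $-z^{-2}$ can be approximated there by polynomials.
So there is a polynomial $f$, divisible by $z^2$, with $\re f(\rho_{21}/\rho_{11})<0$ for all $\rho\in\cK$.
Fix $R>\max_\cK\DR(\sigma\Vert\cdot)$, and let $X=\{B\in V_1:\Phi(B)\geq-R-2\}$.
This set is compact, so $\abs{B_{11}}$ is bounded away from zero on it.
By~\eqref{eq:quadratic}, for all small $\theta>0$,
\begin{align}\label{eq:theta}
  \theta\abs{f(z(B))}\leq\min\{1,-\Phi(B)\}\qquad\text{for all }B\in X.
\end{align}
Define $v$ on $V_1$ by
\begin{align*}
  v(B) := \begin{cases}
    \max\{\Phi(B)+\theta\re f(z(B)),\,-R\} & \text{if }B\in X,\\
    -R & \text{otherwise,}
  \end{cases}
\end{align*}
and extend it to $V\setminus\{0\}$ by $v(tB)=v(B)+\log\abs t^2$.
On the open cone where $\Phi>\log\norm B^2-R-2$, the function $v$ is the maximum of two continuous plurisubharmonic functions.
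On the open cone where $\Phi<\log\norm B^2-R-1$, it equals $\log\norm B^2-R$ by~\eqref{eq:theta}.
These cones cover $V\setminus\{0\}$, so $v$ is continuous and plurisubharmonic.
Moreover, $v\leq0$ on $V_1$ by~\eqref{eq:theta}, and $v(\sqrt\sigma)=0$.
Hence
\begin{align*}
  j(\rho_A) := -\max_{U\in\U(d)}v(AU)\qquad(A\in V_1)
\end{align*}
is continuous, nonnegative, and plurisuperharmonic, with $j(\sigma)=0$.

It remains to check that $v(B)<-\DR(\sigma\Vert BB^\dagger)$ whenever $BB^\dagger\in\cK$.
This is clear if $v(B)=-R$.
Otherwise $B$ lies in the compact set $Y=\{B\in X:BB^\dagger\in\cK\}$, and by~\eqref{eq:gap} we need $\theta\re f(z(B))<\gamma(B)$.
This holds where $\re f(z(B))<0$.
The rest of $Y$ is compact and contains no lower triangular matrix, by our choice of $f$.
So $\gamma$ is bounded away from zero there, and the inequality holds for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:keyl}(1)]
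We may assume that $\eps<1$.
Let $\sigma$ have distinct positive eigenvalues.
The states excluded in Lemma~\ref{lem:beat} form a null set, so we may choose $\cK_\sigma$ as in the lemma with $\nu(\cK_\sigma)>1-\eps/2$.
Let $j$ be the resulting function. For $r>0$ and $A\in V_1$, put
\begin{align*}
  j_\sigma(\rho_A) := \min\bigl\{j(\rho_{WA}) : W\in\U(V),\ \norm{W-\id}_\infty\leq r\bigr\}.
\end{align*}
As in the proof of Lemma~\ref{lem:regularize}, this is a well-defined, continuous, plurisuperharmonic function.
It vanishes in a neighborhood of $\sigma$, and it tends to $j$ uniformly as $r\to0$.
The function $\DR$ is jointly continuous at the points of $\{\sigma\}\times\cK_\sigma$.
So for small $r$ there is an open ball $B_\sigma\ni\sigma$ such that, for all $\tau\in B_\sigma$, we have $j_\sigma(\tau)=0$ and $j_\sigma>\DR(\tau\Vert\cdot)$ on $\cK_\sigma$.

These balls cover almost all of $\St$, and their boundaries are null sets.
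Hence there are finitely many disjoint open sets $O_i\subseteq B_{\sigma_i}$ of total measure greater than $1-\eps/2$.
Define $J(\tau\Vert\cdot)=j_{\sigma_i}$ for $\tau\in O_i$, and $J(\tau\Vert\cdot)=0$ for all other $\tau$.
Then $J$ is lower semicontinuous and satisfies condition~(3) of Theorem~\ref{thm:class}.
It exceeds $\DR$ on $\bigcup_iO_i\times\cK_{\sigma_i}$, a set of measure greater than $1-\eps$.
Take Lipschitz schemes with $I_k\to J$ pointwise.
By dominated convergence, $I_k>\DR$ on a set of measure greater than $1-\eps$ for large $k$.
\end{proof}

\subsection{The uncertainty relation}
Here the disc interpolates between purifications of $\sigma$ and $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:uncertainty}]
The map $A(z)=\rho^{z/2}\sigma^{(1-z)/2}$ is holomorphic, and it is bounded on the strip $0\leq\re z\leq1$.
We have $A(z)A(z)^\dagger=\rho$ for $\re z=1$, and $A(z)A(z)^\dagger=\rho^{it}\sigma\rho^{-it}$ for $z=2it$.
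Fix $0<s<1$.
The harmonic measure of the strip at the point $s$ gives mass $s$ to the right edge.
On the left edge it has density $\sin(\pi s)/(\cosh(2\pi t)-\cos(\pi s))$ in the variable $t$.
Map the disc conformally onto the strip, sending $0$ to $s$.
Then~\eqref{eq:disc D} reads
\begin{align}\label{eq:strip}
  s\,I(\sigma\Vert\rho)+\int_\RR\frac{\sin(\pi s)}{\cosh(2\pi t)-\cos(\pi s)}\,I(\sigma\Vert\rho^{it}\sigma\rho^{-it})\diff t
  \leq D(\sigma\Vert\rho_{A(s)})-\log\tr\rho^s\sigma^{1-s}.
\end{align}
The function $s\mapsto D(\sigma\Vert\rho_{A(s)})$ is smooth and nonnegative on $\RR$ and vanishes at $0$, so it is $O(s^2)$.
Furthermore, $-\log\tr\rho^s\sigma^{1-s}=sD(\sigma\Vert\rho)+O(s^2)$.
Divide~\eqref{eq:strip} by $s$ and let $s\downarrow0$.
Since $\cosh(2\pi t)-1=2\sinh^2(\pi t)$, Fatou's lemma gives the asserted inequality.

If $\sigma$ and $\rho$ do not commute, then $t\mapsto\rho^{it}\sigma\rho^{-it}$ is analytic and nonconstant, so it differs from $\sigma$ for almost every $t$.
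The integral is then positive, and $I(\sigma\Vert\rho)<D(\sigma\Vert\rho)$.
If they commute, then Keyl's scheme attains $D(\sigma\Vert\rho)$.
\end{proof}

\subsection{Uniform approximation}
We close by showing that Theorem~\ref{thm:class} needs the exceptional set $O$, in contrast to Theorem~\ref{thm:measured}.

\begin{exa}\label{exa:uniform}
Let $\psi_1,\psi_2$ be pure states with $F=\tr\psi_1\psi_2\in(0,1)$.
We claim that every scheme satisfies
\begin{align}\label{eq:fidelity}
  \inf_\sigma\bigl(I(\sigma\Vert\psi_1)+I(\sigma\Vert\psi_2)\bigr)\leq-\log F.
\end{align}
Suppose that the sum exceeds a number $R$ for all $\sigma$.
By lower semicontinuity and compactness, $\St$ has a finite Borel partition $(\Omega_a)$ such that the infima of the two rates over each $\overline{\Omega_a}$ add up to more than $R$.
The Cauchy--Schwarz inequality and~\eqref{eq:ldp} give
\begin{align*}
  F^{n/2}\leq\sum_a\bigl(\tr E_n(\Omega_a)\psi_1^{\ot n}\bigr)^{1/2}\bigl(\tr E_n(\Omega_a)\psi_2^{\ot n}\bigr)^{1/2}\leq e^{-nR/2+o(n)}.
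\end{align*}
So $R\leq-\log F$, which proves~\eqref{eq:fidelity}.

Now let $0<\theta<1/2$, and let $M^i$ be the binary measurement with first element $(1-2\theta)\psi_i+\theta\id$.
Its second outcome has probability $\theta$ under $\psi_i$.
Put $M=M^1\ot M^2$.
Since $\norm{\psi_1+\psi_2}_\infty=1+\sqrt F$, we have for all $\sigma$ that
\begin{align*}
  J_M(\sigma\Vert\psi_1)+J_M(\sigma\Vert\psi_2)\geq\frac12(1-2\theta)(1-\sqrt F)\log\frac1\theta-\log2.
\end{align*}
For small $\theta$ this exceeds $-\log F$.
Thus $J_M$ is continuous and satisfies the conditions of Theorem~\ref{thm:class}, but it is not a uniform limit of rate functions.
\end{exa}

\end{document}
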